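\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}

\def \ve{\mathbf{e}}
\def \vu{\mathbf{u}}
\def \R{\mathbb{R}}
\def \pv{\noindent{\bf{Proof.}}~}
\newcommand \Endproof{\hfill $\diamond$\medskip}

\begin{document}

\title{An elementary proof of global existence for axisymmetric Navier--Stokes flows without swirl in weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez-Dalgo and Lemari\'e-Rieusset proved that the 3D Navier--Stokes equations have a global regular solution for axisymmetric data without swirl whose velocity and vorticity lie in weighted $L^2$ spaces. We give a short proof of their theorem, using no Muckenhoupt theory, no rescaling and no gluing of solutions. Three of the original assumptions on the weights turn out to be unnecessary. In particular, the weight $(1+r)^{-\gamma}$, where $r$ is the distance to the axis, is allowed for all $\gamma\in[0,2]$, including the endpoint $\gamma=2$.
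\end{abstract}

\section{Introduction}

Since the work of Leray \cite{Le34}, the energy balance has been the basic source of global solutions to the incompressible Navier--Stokes equations on $\R^3$,
\begin{equation*}
(NS)\left\{ \begin{matrix}
\partial_t \vu= \Delta \vu -(\vu\cdot \nabla)\vu- \nabla p
\cr\cr \nabla\cdot \vu=0, \qquad\qquad \vu(0,\cdot)=\vu_0 .
\end{matrix}\right.
\end{equation*}
For axisymmetric flows without swirl there is a second monotone quantity. If $\omega=\nabla\wedge\vu$ and $r=\sqrt{x_1^2+x_2^2}$, then $\|\omega/r\|_2$ does not increase with time. Ladyzhenskaya \cite{La68} and Ukhovskii and Yudovich \cite{UY68} deduced global regularity from this fact when the energy is finite; see also \cite{LMNP}.

Several theories deal with infinite energy. Weak solutions have been constructed for uniformly locally square integrable data by Lemari\'e-Rieusset \cite{LR02}, in $L^2((1+|x|)^{-2}dx)$ by Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL20}, and in a larger space of Morrey type by Bradshaw, Kukavica and Tsai \cite{BKT}. Later developments can be found in \cite{BKO,LR25}. For flows without swirl, Gallay and \v Sver\'ak \cite{GS15} obtained solutions of infinite energy in scale invariant spaces.

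Our subject is the main theorem of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite[Theorem 4]{FL}. It provides a global regular solution without swirl when $\vu_0\in L^2(\Phi\,dx)$ and $\nabla\otimes\vu_0\in L^2(\Psi\,dx)$, for suitable weights depending only on $r$. The proof in \cite{FL}, the only one known to us, runs as follows. Muckenhoupt theory is used to approximate the data, to recover $\nabla\otimes\vu$ from $\omega$, and to estimate the pressure (in two separate ranges of exponents). This gives a short-time energy bound, which is extended by rescaling. A first vorticity estimate then gives a local regular solution, a second one gives a global solution for smoother data, and the two solutions are glued together.

We keep from \cite{FL} the weighted balances for $|\vu|^2$ and $|\omega|^2$, and the use of $\|\omega/r\|_2$ to handle vortex stretching near the axis. The rest is replaced by three observations.
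\begin{itemize}
\item The pressure is bounded pointwise by $C\,K*(|\vu|^2+|\nabla\otimes\vu|^2)$, where $K$ is a positive kernel in $L^2$. Minkowski's inequality then gives the only pressure estimate we need.
\item The truncated weight $\min(\Phi,\delta)$ obeys the same inequalities as $\Phi$, with the same constants, and the energy of $\vu_0$ for this weight tends to $0$ with $\delta$. So it is enough to estimate the velocity for small data.
\item One differential inequality controls the vorticity on the whole of $[0,T)$. Its coefficient involves $\|\omega/r\|_2^{4/3}$, whereas its dissipation controls $\|\omega/r\|_2^2$. This gain, combined with monotonicity, makes a bound on $\|\omega_0/r\|_2$ unnecessary.
\end{itemize}

Some of these devices have precedents. Splitting the pressure kernel into a near and a far part is standard for non-decaying solutions \cite{LR02,BKT}. Truncating the weight is an analogue of the device of \cite{BKT}, where all the small cubes of a covering are merged into a large one. Absorption of the energy flux by smallness appears in the four-dimensional case of \cite{FL}. To approximate the data we cut off the stream function, which is classical.

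The only result on (NS) that we quote is the local theory of smooth solutions. The global theorem of \cite{La68,UY68} for smooth data is recovered along the way.

\section{Main result.}

We use the cylindrical coordinates $(r,\theta,z)$ and the associated frame $(\ve_r,\ve_\theta,\ve_z)$. A vector field is \emph{axisymmetric without swirl} if it has the form $u_r(r,z)\,\ve_r+u_z(r,z)\,\ve_z$. Equivalently, it is equivariant under all the orthogonal maps that fix the $z$ axis pointwise.

\begin{Definition}
A pair $(\Phi,\Psi)$ of Lipschitz functions on $\R^3$, depending only on $r$, is admissible if there are constants $C_1,C_2\geq1$ such that:
\begin{itemize}
\item $(\mathbf{W}1)$ $0<\Phi\leq\Psi\leq1$;
\item $(\mathbf{W}2)$ $|\nabla\Phi|\leq C_1\Phi^{3/2}$ and $|\nabla\Psi|\leq C_1\sqrt\Phi\,\Psi$;
\item $(\mathbf{W}3)$ $\Phi(x)\leq\Phi(x/\lambda)\leq C_2\lambda^2\Phi(x)$ whenever $\lambda\geq1$.
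\end{itemize}
\end{Definition}

\begin{Theorem}\label{main}
Let $(\Phi,\Psi)$ be admissible. Suppose that $\vu_0$ is divergence free and axisymmetric without swirl, with $\vu_0\in L^2(\Phi\,dx)$ and $\nabla\otimes\vu_0\in L^2(\Psi\,dx)$. Then (NS) has a global solution $(\vu,p)$ with the following properties:
\begin{itemize}
\item $\vu$ is axisymmetric without swirl and, for every $T>0$,
\begin{gather*}
\vu\in L^\infty((0,T),L^2(\Phi\,dx)),\qquad \nabla\otimes\vu\in L^\infty((0,T),L^2(\Psi\,dx)),\\
\Delta\vu\in L^2((0,T),L^2(\Psi\,dx)),\qquad \Phi p\in L^\infty((0,T),L^2);
\end{gather*}
\item $t\mapsto\vu(t)\in L^2(\Phi\,dx)$ and $t\mapsto\nabla\otimes\vu(t)\in L^2(\Psi\,dx)$ are weakly continuous on $[0,+\infty)$ and strongly continuous at $t=0$.
\end{itemize}
\end{Theorem}

This contains \cite[Theorem 4]{FL}, whose hypotheses on the weights are $(\mathbf{W}1)$--$(\mathbf{W}3)$ and three more: the Muckenhoupt conditions $\Phi^q\in\mathcal A_q$ (for some $q\in(1,2]$) and $\Psi\in\mathcal A_2$, and the bound $|\Delta\Psi|\leq C_1\Phi\Psi$. The choice $\Psi=\Phi$ gives a global form of the local result \cite[Theorem 3]{FL}.

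\medskip
Example: $\Phi=(1+r)^{-\gamma}$ and $\Psi=(1+r^2)^{-\beta/2}$ form an admissible pair for $0\leq\beta\leq\gamma\leq2$. In \cite{FL}, the value $\gamma=2$ is excluded by the Muckenhoupt condition.

\section{Three lemmas on weights.}

We fix an admissible pair, and a smooth function $\chi:[0,+\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. We write $H^\infty=\bigcap_k H^k(\R^3)$ and sum over repeated indices. For $0<\delta\leq1$ we set
$$\Phi_\delta=\min(\Phi,\delta),\qquad\text{so that}\quad \delta\Phi\leq\Phi_\delta\leq\Phi\quad\text{and}\quad\Phi_1=\Phi .$$

\begin{Lemma}\label{weights}
We have $|\nabla\Phi_\delta|\leq C_1\Phi_\delta^{3/2}$ and, for all $x,y\in\R^3$,
\begin{equation}\label{ratio}
\Phi_\delta(x)\leq e^{C_1}C_2\Big(1+\frac{|x-y|}{1+r(x)}\Big)^2\,\Phi_\delta(y).
\end{equation}
\end{Lemma}

\pv Almost everywhere, $\nabla\Phi_\delta=\mathbf 1_{\{\Phi<\delta\}}\nabla\Phi$, which gives the first claim. As a function of $r$, $\Phi$ is non-increasing by $(\mathbf W3)$, and $|(\log\Phi)'|\leq C_1$. Let $s=r(x)$ and $d=|x-y|$. Then
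$$\Phi(s)\leq e^{C_1}\Phi(1+s)\leq e^{C_1}C_2\Big(\frac{1+s+d}{1+s}\Big)^2\Phi(1+s+d).$$
Since $r(y)\leq 1+s+d$, this proves \eqref{ratio} for $\Phi$. Finally, if $a\leq ka'$ with $k\geq1$, then $\min(a,\delta)\leq k\min(a',\delta)$.
\Endproof

Taking $\delta=1$ and $x=(0,0,y_3)$ in \eqref{ratio}, we obtain
\begin{equation}\label{lower}
\frac1{1+r}\leq C\sqrt\Phi\leq C\sqrt\Psi ,
\end{equation}
where $C$ depends on $\Phi$. Moreover, if $w$ is $\Phi_\delta$ or $\Psi$, then $|\nabla\sqrt w|\leq C_1\sqrt w$. The Sobolev inequality applied to $\sqrt w f$ therefore gives, with $C$ depending only on $C_1$,
\begin{equation}\label{sobolev}
\|\sqrt w f\|_q\leq C\big(\|\sqrt w f\|_2+\|\sqrt w\,\nabla f\|_2\big),\qquad 2\leq q\leq6 .
\end{equation}

The second lemma is the pressure estimate. Let $N(x)=\frac1{4\pi|x|}$.

\begin{Lemma}\label{pressure}
Let $\vu\in H^\infty$ be divergence free and let $p=N*\partial_i\partial_j(u_iu_j)$. Then
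$$\|\Phi_\delta\, p\|_2\leq C\int(|\vu|^2+|\nabla\otimes\vu|^2)\,\Phi_\delta\,dx,$$
where $C$ depends only on $C_1$ and $C_2$.
\end{Lemma}

\pv Let $N_0=\chi(|x|)N$ and $N_1=N-N_0$. Since $\partial_i\partial_j(u_iu_j)=\partial_iu_j\,\partial_ju_i$, we have
\begin{equation}\label{split}
p=N_0*(\partial_iu_j\,\partial_ju_i)+(\partial_i\partial_jN_1)*(u_iu_j).
\end{equation}
Both kernels are bounded by a multiple of $K(x)=|x|^{-1}(1+|x|)^{-2}$, so that
$$|p(x)|\leq C\int K(x-y)\,(|\vu|^2+|\nabla\otimes\vu|^2)(y)\,dy.$$
By \eqref{ratio} and the inequality $|x|^2K(x)\leq(1+|x_3|)^{-1}$,
$$\Phi_\delta(x)K(x-y)\leq C\,\Phi_\delta(y)\left[K(x-y)+\frac1{(1+r(x))^2\,(1+|x_3-y_3|)}\right].$$
Each of the two terms in the bracket has a finite norm in $L^2(dx)$, and this norm does not depend on $y$. Minkowski's integral inequality ends the proof.
\Endproof

Let $E$ be the space of the initial data of Theorem \ref{main}. It is a Hilbert space for the norm
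$$\|\vu\|_E^2=\|\sqrt\Phi\,\vu\|_2^2+\|\sqrt\Psi\,\nabla\otimes\vu\|_2^2 .$$
We shall use the Hardy operator
$$\mathcal Hf(x)=\int_0^1f(\sigma x_1,\sigma x_2,x_3)\,\sigma\,d\sigma ,$$
which equals $r^{-2}\int_0^rf(s,z)\,s\,ds$ when $f=f(r,z)$. As $\Phi$ is non-increasing in $r$, a change of variables shows that the norm of $\sigma f(\sigma x_1,\sigma x_2,x_3)$ in $L^2(\Phi\,dx)$ is at most that of $f$. Hence $\mathcal H$ is bounded on $L^2(\Phi\,dx)$, and likewise on $L^2$. Since $|\partial^\alpha\mathcal Hf|\leq\mathcal H|\partial^\alpha f|$, it is also bounded on every $H^k$.

\begin{Lemma}\label{density}
a) $E\cap H^\infty$ is dense in $E$.\\
b) For $\vu\in E$, we have $\|\vu\|_E\leq C(\|\sqrt\Phi\,\vu\|_2+\|\sqrt\Psi\,\nabla\wedge\vu\|_2)$.
\end{Lemma}

\pv a) Let $\vu\in E$ and $b=\mathcal Hu_z$, so that $r^2b$ is the stream function. Both $b$ and $\partial_zb=\mathcal H\partial_zu_z$ belong to $L^2(\Phi\,dx)$, and for $r>0$
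$$r\,\partial_rb=u_z-2b,\qquad r\,\partial_zb=-u_r .$$
The first identity says that $\partial_r(r^2b)=ru_z$. For the second, $\nabla\cdot\vu=0$ gives $\partial_r(ru_r+r^2\partial_zb)=0$. Thus $u_r+r\partial_zb=c(z)/r$, and $c=0$ because the left-hand side is locally square integrable on $\R^3$.

It follows that, for $n\geq1$, the field
$$\vu_n=\chi\Big(\frac rn\Big)\vu+\frac rn\,\chi'\Big(\frac rn\Big)\,b\,\ve_z$$
is divergence free, is axisymmetric without swirl, and satisfies
\begin{align*}
|\vu_n-\vu|&\leq C\,\mathbf 1_{\{r\geq n\}}(|\vu|+|b|),\\
|\nabla\otimes(\vu_n-\vu)|&\leq C\,\mathbf 1_{\{r\geq n\}}\Big(|\nabla\otimes\vu|+\frac{|\vu|+|b|}r\Big).
\end{align*}
By \eqref{lower}, $\sqrt\Psi/r\leq C\sqrt\Phi$ for $r\geq1$. So $\vu_n\to\vu$ in $E$ by dominated convergence. The weights are bounded from below on the support of $\vu_n$, hence $\vu_n\in H^1$. Finally, $e^{\epsilon\Delta}\vu_n$ belongs to $E\cap H^\infty$ and tends to $\vu_n$ in $H^1$, and so in $E$, as $\epsilon\to0$.

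b) By a), we may assume $\vu\in H^\infty$. We integrate the identity $|\nabla\otimes\vu|^2=|\nabla\wedge\vu|^2+\nabla\cdot((\vu\cdot\nabla)\vu)$ against $\Psi$ and use $(\mathbf W2)$:
$$\|\sqrt\Psi\,\nabla\otimes\vu\|_2^2\leq\|\sqrt\Psi\,\nabla\wedge\vu\|_2^2+C_1\|\sqrt\Phi\,\vu\|_2\,\|\sqrt\Psi\,\nabla\otimes\vu\|_2 .$$
Young's inequality gives the result.
\Endproof

\section{Proof of Theorem \ref{main}}

\subsection{Smooth axisymmetric solutions.}

We take for granted the classical local theory (see \cite{Le34} and \cite[Chapters 6 and 7]{RRS}).

\begin{Proposition}\label{local}
For divergence free $\vu_0\in H^\infty$, the problem (NS) with $p=N*\partial_i\partial_j(u_iu_j)$ has a unique maximal solution $\vu\in\bigcap_k\mathcal C^1([0,T^*),H^k)$. If $T^*<+\infty$, then $\|\vu(t)\|_{H^1}$ is unbounded on $[0,T^*)$.
\end{Proposition}

Below, a \emph{smooth solution} on $[0,T)$ means such a solution with $\vu_0\in E\cap H^\infty$, where $T$ is finite and $T\leq T^*$. By uniqueness, it remains axisymmetric without swirl, so its vorticity has the form $\omega=r\eta\,\ve_\theta$. The third component of $\nabla\wedge\omega=-\Delta\vu$ reads $r^{-1}\partial_r(r^2\eta)=-\Delta u_z$. Thus $\eta=-\mathcal H\Delta u_z$ belongs to $\mathcal C^1([0,T),H^k)$ for all $k$. The vorticity equation takes the two equivalent forms
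\begin{equation}\label{vorticity}
\partial_t\omega+(\vu\cdot\nabla)\omega=\Delta\omega+\frac{u_r}r\,\omega,
\qquad
\partial_t\eta+\vu\cdot\nabla\eta=\Delta\eta+\frac2r\,\partial_r\eta .
\end{equation}
Multiplying the second one by $\eta$, we find the monotonicity of \cite{La68,UY68}:
\begin{equation}\label{monotone}
\frac12\frac d{dt}\|\eta\|_2^2=-\|\nabla\eta\|_2^2-2\pi\int_{\R}\eta^2\big|_{r=0}\,dz\leq0 .
\end{equation}
We also have $|\eta|=|r^{-1}\partial_\theta\omega|\leq|\nabla\otimes\omega|$. Using this for $r\leq1$ and $|\eta|=|\omega|/r$ for $r\geq1$, we get from \eqref{lower}
\begin{equation}\label{eta}
\|\eta\|_2^2\leq C\int(|\omega|^2+|\nabla\otimes\omega|^2)\,\Psi\,dx .
\end{equation}

\subsection{A priori control of the velocity.}

\begin{Proposition}\label{velocity}
There exist $\epsilon_0,C_0>0$, depending only on $C_1$ and $C_2$, with the following property. Let $\vu$ be a smooth solution on $[0,T)$, let $0<\delta\leq1$, and set
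$$X(t)=\int|\vu|^2\,\Phi_\delta\,dx,\qquad D(t)=\int|\nabla\otimes\vu|^2\,\Phi_\delta\,dx .$$
If $e^{C_0T}X(0)<\epsilon_0$, then
\begin{equation}\label{Xbound}
X(t)+\int_0^tD\,ds\leq e^{C_0t}X(0)\qquad\text{for }0\leq t<T.
\end{equation}
\end{Proposition}

\pv We multiply (NS) by $2\Phi_\delta\vu$ and integrate. By Lemma \ref{weights}, inequality \eqref{sobolev} and Lemma \ref{pressure},
\begin{align*}
X'+2D&=\int\big(-\nabla|\vu|^2+(|\vu|^2+2p)\,\vu\big)\cdot\nabla\Phi_\delta\,dx\\
&\leq C\sqrt{XD}+C\sqrt X\,\big(\|\sqrt{\Phi_\delta}\,\vu\|_4^2+\|\Phi_\delta\,p\|_2\big)\\
&\leq\tfrac12D+C'X+C'\sqrt X\,(X+D),
\end{align*}
where $C'$ depends only on $C_1$ and $C_2$. Let $\epsilon_0=(2C')^{-2}$ and $C_0=C'+\frac12$. As long as $X\leq\epsilon_0$, we have $X'+D\leq C_0X$, and therefore \eqref{Xbound}. Since $e^{C_0T}X(0)<\epsilon_0$, the continuous function $X$ never reaches $\epsilon_0$ on $[0,T)$.
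\Endproof

\subsection{A priori control of the vorticity.}

\begin{Proposition}\label{enstrophy}
Let $\vu$ be a smooth solution on $[0,T)$ such that
\begin{equation}\label{A}
\|\sqrt\Psi\,\omega(0)\|_2^2+\sup_{0\leq t<T}\|\sqrt\Phi\,\vu(t)\|_2^2+\int_0^T\|\sqrt\Phi\,\nabla\otimes\vu\|_2^2\,ds\leq A .
\end{equation}
Set $Y(t)=1+\|\sqrt\Psi\,\omega\|_2^2$ and $Z(t)=Y(t)+\|\sqrt\Psi\,\nabla\otimes\omega\|_2^2$. Then
\begin{equation}\label{Ybound}
Y(t)+\int_0^tZ\,ds\leq e^{Lt^{1/3}}\,Y(0)\qquad\text{for }0\leq t<T,
\end{equation}
where $L$ depends only on $A$, $T$ and the weights.
\end{Proposition}

\pv In this proof, the constants depend only on $A$, $T$ and the weights. Let
$$M(t)=\|\eta\|_2,\qquad m(t)=1+\|\sqrt\Phi\,\vu\|_6+M(t).$$
Multiplying the first equation in \eqref{vorticity} by $2\Psi\omega$, we find
$$Y'+2Z=2Y-\int\nabla|\omega|^2\cdot\nabla\Psi\,dx+\int|\omega|^2\Big(\vu\cdot\nabla\Psi+2\,\frac{u_r}r\,\Psi\Big)dx .$$
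The first two terms on the right add up to at most $C\sqrt{YZ}$. By \eqref{lower}, we have $\frac1r=\frac1{1+r}(1+\frac1r)\leq C\sqrt\Phi\,(1+\frac1r)$. In view of $(\mathbf W2)$ and of $\Psi\leq1$, the last integral is then at most
$$C\int\sqrt\Phi\,|\vu|\ \sqrt\Psi\,|\omega|\ \big(\sqrt\Psi\,|\omega|+|\eta|\big)\,dx
\leq C\,\|\sqrt\Phi\,\vu\|_6\,\|\sqrt\Psi\,\omega\|_3\,(\sqrt Y+M).$$
Interpolation between $L^2$ and $L^6$ and \eqref{sobolev} give $\|\sqrt\Psi\,\omega\|_3\leq C(YZ)^{1/4}$. By \eqref{sobolev}, Lemma \ref{density} b) and \eqref{A}, we have $\|\sqrt\Phi\,\vu\|_6\leq C\sqrt Y$, and so $\|\sqrt\Phi\,\vu\|_6(\sqrt Y+M)\leq Cm\sqrt Y$. Hence, by Young's inequality,
$$Y'+2Z\leq C\sqrt{YZ}+C\,m\,Y^{3/4}Z^{1/4}\leq Z+C\,m^{4/3}\,Y .$$
Gr\"onwall's lemma yields
\begin{equation}\label{gronwall}
Y(t)+\int_0^tZ\,ds\leq Y(0)\exp\Big(C\int_0^tm^{4/3}\,ds\Big).
\end{equation}
Now $\int_0^tm^{4/3}ds\leq t^{1/3}(\int_0^Tm^2ds)^{2/3}$, and $\int_0^T\|\sqrt\Phi\,\vu\|_6^2\,ds\leq C$ by \eqref{sobolev} and \eqref{A}. It only remains to bound $\int_0^TM^2ds$.

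Let $\tau$ be the largest time in $(0,T]$ such that $\int_0^\tau M^{4/3}ds\leq1$. The right-hand side of \eqref{gronwall} is bounded by a constant on $[0,\tau)$. By \eqref{eta}, there is thus a constant $B$ such that
$$\int_0^\tau M^2\,ds\leq C\int_0^\tau Z\,ds\leq B .$$
If $\tau=T$, we are done. Otherwise $1=\int_0^\tau M^{4/3}ds\leq\tau^{1/3}B^{2/3}$, that is, $\tau\geq B^{-2}$. As $M$ is non-increasing by \eqref{monotone}, we conclude that
$$\int_0^TM^2\,ds\leq\frac T\tau\int_0^\tau M^2\,ds\leq TB^3 .$$
\Endproof

In particular, $T^*=+\infty$ whenever $\vu_0\in E\cap H^\infty$. Indeed, suppose $T^*<+\infty$ and consider the admissible pair $\Phi=\Psi=1$. The usual energy equality gives \eqref{A} with $T=T^*$ and a finite $A$. Then \eqref{Ybound} bounds $\|\vu(t)\|_{H^1}$ on $[0,T^*)$, which contradicts Proposition \ref{local}.

\subsection{Passage to the limit and global existence.}

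Let $\vu_0\in E$. By Lemma \ref{density}, there are $\vu_{0,n}\in E\cap H^\infty$ converging to $\vu_0$ in $E$. Let $(\vu_n,p_n)$ be the corresponding global smooth solutions, with vorticities $\omega_n$.

Fix $T>0$. By dominated convergence, $\int|\vu_0|^2\Phi_\delta\,dx\to0$ as $\delta\to0$. We choose $\delta=\delta(T)$ such that
$$e^{C_0T}\int|\vu_0|^2\,\Phi_\delta\,dx<\epsilon_0 .$$
For large $n$, the same inequality holds for $\vu_{0,n}$, so $\vu_n$ satisfies \eqref{Xbound}. Since $\Phi\leq\Phi_\delta/\delta$, it satisfies \eqref{A}, and hence \eqref{Ybound}, with $A$ and $L$ independent of $n$. Consequently:
\begin{itemize}
\item $\vu_n$ is bounded in $L^\infty((0,T),E)$, by Lemma \ref{density} b);
\item $\Delta\vu_n=-\nabla\wedge\omega_n$ is bounded in $L^2((0,T),L^2(\Psi\,dx))$;
\item $\Phi\,\vu_n\otimes\vu_n$ and $\Phi p_n$ are bounded in $L^\infty((0,T),L^2)$, by \eqref{sobolev} and Lemma \ref{pressure}.
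\end{itemize}
Let $\varphi\in\mathcal D(\R^3)$. Then $\varphi\vu_n$ is bounded in $L^\infty((0,T),H^1)$ and, by the equation, $\varphi\,\partial_t\vu_n$ is bounded in $L^\infty((0,T),H^{-1})$. Since $\|f\|_2^2\leq\|f\|_{H^1}\|f\|_{H^{-1}}$, we get
$$\|\varphi\vu_n(t)-\varphi\vu_n(s)\|_2^2\leq C_{\varphi,T}\,|t-s|\qquad\text{for }s,t\in[0,T].$$
The theorems of Rellich and Ascoli and a diagonal extraction now provide a subsequence such that, for every $T$, $\vu_n\to\vu$ in $\mathcal C([0,T],L^2_{\rm loc})$ and $\Phi p_n\to\Phi p$ weakly-$*$ in $L^\infty((0,T),L^2)$.

Then $\vu_n\otimes\vu_n\to\vu\otimes\vu$ in $L^1_{\rm loc}$. So $(\vu,p)$ solves (NS) in the sense of distributions, $\vu(0)=\vu_0$, and the bounds above pass to the limit.

A bounded sequence of $E$ that converges in $L^2_{\rm loc}$ converges weakly in $E$. Hence $\vu_n(t)\to\vu(t)$ weakly in $E$ for every $t$, and in particular $\vu(t)$ is axisymmetric without swirl. For the same reason, $t\mapsto\vu(t)$ is weakly continuous from $[0,+\infty)$ to $E$. This gives the two weak continuity statements of the theorem.

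\subsection{Strong continuity at the initial time.}

Take $T=1$, with the corresponding $\delta$ and $L$. The data $\vu_{0,n}$ converge strongly in $E$ and $\vu_n(t)$ converges weakly. So \eqref{Xbound} and \eqref{Ybound} give, for $0\leq t<1$,
\begin{align*}
\|\sqrt{\Phi_\delta}\,\vu(t)\|_2^2&\leq e^{C_0t}\,\|\sqrt{\Phi_\delta}\,\vu_0\|_2^2,\\
1+\|\sqrt\Psi\,\omega(t)\|_2^2&\leq e^{Lt^{1/3}}\big(1+\|\sqrt\Psi\,\omega_0\|_2^2\big).
\end{align*}
As $t\to0$, we know that $\vu(t)\to\vu_0$ weakly in $L^2(\Phi_\delta\,dx)$ and $\omega(t)\to\omega_0$ weakly in $L^2(\Psi\,dx)$. In both cases the upper limit of the norms is at most the norm of the limit, so the convergence is strong. Since $\Phi\leq\Phi_\delta/\delta$, Lemma \ref{density} b) applied to $\vu(t)-\vu_0$ shows that $\|\vu(t)-\vu_0\|_E\to0$. This completes the proof of Theorem \ref{main}.
\Endproof

\noindent\textbf{Remark.} The pressure we have obtained is the usual one, $p=R_iR_j(u_iu_j)$, where the Riesz transforms act on $L^1((1+|x|)^{-3}dx)$ by
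$$R_iR_jf=\partial_i\partial_j(N_0*f)+(\partial_i\partial_jN_1)*f .$$
Indeed, \eqref{lower} gives $\int_{|x|>R}|\vu_n|^2(1+|x|)^{-3}dx\leq C_T/R$ on $[0,T]$. Thus $\vu_n\otimes\vu_n$ converges to $\vu\otimes\vu$ in $L^1((1+|x|)^{-3}dx)$, uniformly on $[0,T]$, and \eqref{split} passes to the limit in the sense of distributions.

\end{document}
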